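# Robust PCA and robust matrix completion via benign and overparametrized nonconvex optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recovery of a rank-$r$ matrix when some entries are missing and others are arbitrarily corrupted. Convex programming tolerates a constant fraction of randomly located corruptions. Existing landscape guarantees for general low-rank factorizations require this fraction to shrink with the rank and the condition number. We remove that restriction. We introduce a factorized $\ell_1$ objective in which a block of extra columns determines how much the loss is smoothed. For any corruption probability below $1/2$, every second-order critical point of this objective recovers the ground truth exactly, whatever its condition number. A search rank of order $\mu^2r^2$ suffices for $\mu$-incoherent $n\times n$ matrices with $\mu r\lesssim\sqrt n$. For random singular subspaces with $\log n\le r\le\sqrt n$, search rank $O(r\log n)$ and $O(nr\log n)$ observations suffice. We also obtain the optimal order of tolerance to adversarially located corruptions. The proofs adapt an averaging argument for second-order conditions from overparametrized phase retrieval.

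## 1 Introduction and result highlights

Our subject is the recovery of a matrix $L_*\in\mathbb R^{n\times n}$ of rank $r\ge1$ from incomplete and grossly corrupted entries. We observe $Y_{ij}$ for $(i,j)$ in a known set $\Omega$. This set is the disjoint union of two unknown sets, and

$$
Y_{ij}=(L_*)_{ij}+\xi_{ij}\quad\text{on }\Omega_{\rm good},\qquad Y_{ij}\ \text{is arbitrary on }\Omega_{\rm bad}. \tag{1}
$$

Here $\xi$ is noise supported on $\Omega_{\rm good}$. The problem is called *robust principal component analysis* (PCA) when all entries are observed, and *robust matrix completion* otherwise.

Let $L_*=U_*\Sigma V_*^\top$ be a compact singular value decomposition, and let $\kappa$ be the condition number of $\Sigma$. We say that $L_*$ is *$\mu$-incoherent* if

$$
\|U_*^\top e_i\|^2\le\frac{\mu r}{n}\quad\text{and}\quad\|V_*^\top e_i\|^2\le\frac{\mu r}{n}\qquad\text{for all }i. \tag{2}
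$$

Necessarily $\mu\ge1$. The standard estimator is principal component pursuit [2, 3]:

$$
\min_L\ \sum_{(i,j)\in\Omega}|L_{ij}-Y_{ij}|+\gamma\|L\|_*. \tag{PCP}
$$

It recovers $L_*$ even when a constant fraction of the entries, at random locations, are corrupted [2]. This fraction depends on neither $r$ nor $\kappa$. However, (PCP) has $n^2$ variables, so one would prefer to optimize over low-rank factors of $L$.

The landscape theory for factorized problems is much weaker. Ge, Jin and Zheng [8] rule out spurious local minima when the corrupted fraction is at most of order $1/(\mu r\kappa^5)$. For the plain $\ell_1$ loss, the true factors can cease to be local minima as soon as the rank is overspecified [10, 11]. This leaves two questions.

- Can a factorized objective have a benign landscape under a constant fraction of corruptions, for growing rank and arbitrary condition number?
- Can overparametrization help with a nonsmooth loss such as this one? Smoothing $|\cdot|$ at width $\delta$ creates curvature $1/\delta$ and a bias. The known arguments then ask for a search rank that diverges as $\delta\to0$.

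We answer both questions positively. Our starting point is the basic inequality of McRae [1, Lemma 1] for semidefinite least squares. There, one averages the second-order condition over the $p$ columns of the factor, and Cauchy–Schwarz bounds the unwanted curvature by $O(1/p)$. We design a smoothing for which this argument survives as $\delta\to0$.

### 1.1 A factorization that smooths its own loss

Our variables are $U,V,\tilde U,\tilde V\in\mathbb R^{n\times p}$, and the estimate is

$$
L=UV^\top+\tilde U\tilde V^\top .
$$

The search rank is thus $2p$. We call $(U,V)$ the *head* and $(\tilde U,\tilde V)$ the *tail*. Writing $\tilde u_i,\tilde v_j$ for the rows of the tail, we minimize

$$
\begin{aligned}
F={}&\sum_{(i,j)\in\Omega}\sqrt{(L_{ij}-Y_{ij})^2+\Big(\delta+\frac{\|\tilde u_i\|^2+\|\tilde v_j\|^2}{\sqrt p}\Big)^2}\\
&+24\theta\big(\|U\|_F^2+\|V\|_F^2\big)+25\theta\big(\|\tilde U\|_F^2+\|\tilde V\|_F^2\big).
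\end{aligned}\tag{BM-R}
$$

The parameters are a weight decay $\theta>0$ and a smoothing floor $\delta\ge0$. When $\delta=0$ and the tail vanishes, (BM-R) is the usual factorization of (PCP), so the smoothing causes no bias at the solution. A nonzero tail smooths the loss enough to be used as an escape route.

We call a point $W$ *second-order critical* if every smooth curve with $W(0)=W$ satisfies

$$
\liminf_{t\to0}\ \frac{F(W(t))-F(W)}{t^2}\ge0. \tag{3}
$$

Every local minimum satisfies (3). For $\delta>0$, the function $F$ is smooth, and (3) says precisely that the gradient vanishes and the Hessian is positive semidefinite. Since $F$ is coercive, such points always exist.

### 1.2 A constant fraction of corruptions

In the *random model*, the entries are treated independently. Each is observed with probability $q$, and an observed entry is placed in $\Omega_{\rm bad}$ with probability $\rho<1/2$. The corrupted values may be chosen after seeing $L_*$, $\Omega_{\rm good}$ and $\Omega_{\rm bad}$.

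Set $\beta=1-2\rho$. Let $D$ be the largest number of observed entries in a row or column. On matrices, $\|\cdot\|_1$ is the entrywise $\ell_1$ norm.

**Theorem 1.** *There are universal constants $c_1,\dots,c_4>0$ with the following property. Let $L_*$ be fixed and $\mu$-incoherent, and consider the random model with*

$$
q\ge c_1\frac{\mu^2r^2+\mu r\log n}{\beta^2n}.
$$

*With probability at least $1-c_4n^{-2}$, the following holds for all corrupted values, all $\xi$, all $\delta\ge0$, and all*

$$
p\ge c_2\frac{\mu^2r^2}{\beta^2}.
$$

*If $\theta=D/\sqrt p+c_3\sqrt D$, then every second-order critical point of (BM-R) satisfies*

$$
\frac{\|L-L_*\|_1}{n^2}\le\frac8\beta\Big(\delta+\frac{\|\xi\|_1}{qn^2}\Big). \tag{4}
$$

*If $\delta=0$ and $\xi=0$, every such point is a global minimizer with $L=L_*$.*

The threshold $\rho<1/2$ is optimal. At $\rho=1/2$, the corrupted entries can be copied from another low-rank matrix, and the two matrices play symmetric roles.

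No condition involves $\kappa$, and $\theta$ depends only on $\Omega$ and $p$. The search rank does not depend on $\delta$. One can therefore use a smooth objective, to which standard results on avoiding saddle points apply [29], and still make the error arbitrarily small.

For $q=1$ and fixed $\rho$, the theorem allows $\mu r$ up to order $\sqrt n$. This covers the range that the convex guarantee of [2] gives under (2) alone. Chen [7] gives evidence, based on the planted clique problem, that efficient algorithms need an additional assumption to go substantially further.

### 1.3 Logarithmic overparametrization for random subspaces

The quadratic rank in Theorem 1 accounts for structured singular vectors, such as those of block-diagonal matrices. For typical subspaces, much less is needed.

**Theorem 2.** *Suppose that $r\le\sqrt n$ and that the column and row spaces of $L_*$ are each uniformly distributed, independently of the sampling. The singular values are arbitrary. Put $\bar r=\max\{r,\log n\}$. Then the conclusions of Theorem 1 hold, with possibly different universal constants, under the conditions*

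$$
q\ge c_1\frac{\bar r\log n}{\beta^2n}\qquad\text{and}\qquad p\ge c_2\frac{\bar r\log n}{\beta^2}.
$$

For fixed $\rho$, the sample size is within a logarithmic factor of what is needed without corruptions. For $r\ge\log n$, the rank is overparametrized by only a logarithmic factor.

### 1.4 Adversarially located corruptions

The same objective handles the deterministic model studied in [8].

**Theorem 3.** *Let $L_*$ be $\mu$-incoherent and fully observed. Suppose each row and column contains at most $\alpha n$ corrupted entries, where $\alpha\le1/(60\mu r)$. Let $\theta=n/(240\mu r)$ and $p\ge(240\mu r)^2$. Then every second-order critical point of (BM-R) satisfies*

$$
\frac{\|L-L_*\|_1}{n^2}\le4\delta+\frac{8\|\xi\|_1}{n^2}.
$$

*If $\delta=0$ and $\xi=0$, every such point is a global minimizer with $L=L_*$.*

At the price of a larger search rank, this removes the factor $\kappa^5$ from the tolerance in [8]. The order $1/(\mu r)$ is optimal: an adversary with that budget can erase a block of a block-diagonal matrix.

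### 1.5 Potential future directions

*Other objectives and ranks.* Our results concern (BM-R). We do not know whether the plain factorization of (PCP) is benign under the same conditions. We also do not know whether a rank nearly linear in $\mu r$ suffices for all incoherent matrices. Finally, under an additional joint incoherence assumption, (PCP) allows $r$ much larger than $\sqrt n$ [2]. Our theorems do not reach that range.

*Computational cost.* Evaluating $F$, or its gradient where it exists, takes $O(p(|\Omega|+n))$ operations. We do not bound the number of iterations of any algorithm, and we have not optimized the constants.

### 1.6 Paper outline and additional notation

Section 2 discusses earlier work. Section 3 derives two consequences of criticality. Section 4 turns them into a deterministic landscape theorem. Section 5 checks its assumptions and proves Theorems 1–3.

We write $\|\cdot\|_{\rm op}$, $\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|_\infty$ for the operator, Frobenius, nuclear and entrywise maximum norms. With $P_U=U_*U_*^\top$ and $P_V=V_*V_*^\top$, define the orthogonal projections

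$$
\mathcal P_\perp(H)=(I-P_U)H(I-P_V),\qquad \mathcal P_T(H)=H-\mathcal P_\perp(H).
$$

The notation $a\lesssim b$ hides a universal constant. We assume $n\ge3$.

## 2 Additional background and related work

### 2.1 Convex and nonconvex algorithms

Exact recovery by (PCP) was proved in [2] for random supports and in [3] for deterministic ones. The deterministic tolerance of order $1/(\mu r)$ follows from [4]. Missing entries are treated in [2, 5, 6].

Nonconvex methods have been analyzed by following their iterates from a suitable initialization [13, 14, 15, 16]. In these guarantees, the corrupted fraction decreases at least as fast as $1/(\mu r)$. This is true even in [16], where the corruptions are random. Without corruptions, Cai, Lu and You [17] recently obtained nearly optimal sample sizes for nonconvex algorithms with a multiscale initialization.

### 2.2 Landscapes for robust PCA and matrix completion

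The closest global result is [8], which treats fully observed positive semidefinite matrices at the exact rank. Fattahi and Sojoudi [9] allow a constant fraction of corruptions in the nonnegative rank-one case.

Ma and Fattahi [10] study the unregularized $\ell_1$ loss and show that true solutions need not be local minima. Gong, Lai and Ma [11] describe the local geometry at the true factors in robust PCA. They show that local minimality is lost with even one extra column.

For uncorrupted positive semidefinite completion, Chen and Li [12] prove a benign landscape when $qn\gtrsim\mu^2r^2\kappa^2+\mu r\kappa\log n$. We know of no earlier global landscape result that allows a corrupted fraction independent of $r$ and $\kappa$.

### 2.3 Overparametrization and smoothing

Lemma 1 below is modeled on [1, Lemma 1]. A related argument appears in the parallel work of Criscitiello, McRae, Rebjock and Boumal [18]. We take from these papers the test directions built from $X_*-XR$, the averaging over columns, and the Cauchy–Schwarz bound on curvature. Overparametrization for smooth losses is also studied in [19, 20, 21]. Testing along the small singular directions of the factor is familiar from [19], and using a vanishing column to escape goes back to [24].

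Tying a smoothing parameter to the tail of the current iterate is a standard device in iteratively reweighted least squares [22, 23]. Here the dependence is entrywise and is part of a single objective. It is chosen to cancel the factor that multiplies the curvature in the averaging argument.

## 3 Criticality conditions and basic consequences

Throughout Sections 3 and 4, we assume

$$
p\ge5r\qquad\text{and}\qquad\theta\ge D/\sqrt p. \tag{5}
$$

Stack the factors as

$$
X=\begin{bmatrix}U\\V\end{bmatrix},\qquad \tilde X=\begin{bmatrix}\tilde U\\\tilde V\end{bmatrix},\qquad X_*=\begin{bmatrix}U_*\\V_*\end{bmatrix}\Sigma^{1/2}.
$$

Write $j'=n+j$. Let $\tilde x_k$ be row $k$ of $\tilde X$, and set $\tau_k=\|\tilde x_k\|^2$. With $\tilde Z=\tilde X\tilde X^\top$ and $Z=XX^\top+\tilde Z$, we have $F=\Psi(Z,\tilde Z)$, where

$$
\Psi(Z,\tilde Z)=\sum_{(i,j)\in\Omega}\|w_{ij}(Z,\tilde Z)\|+24\theta\operatorname{tr}Z+\theta\operatorname{tr}\tilde Z,
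$$

$$
w_{ij}(Z,\tilde Z)=\Big(Z_{ij'}-Y_{ij},\ \delta+\frac{\tilde Z_{ii}+\tilde Z_{j'j'}}{\sqrt p}\Big)\in\mathbb R^2 .
$$

The function $\Psi$ is convex and Lipschitz on pairs of symmetric matrices. Set $Z_*=X_*X_*^\top$ and $F_*=\Psi(Z_*,0)$.

We use three elementary facts. First, (3) remains true after averaging over finitely many curves. Second, if $w\ne0$ is fixed and $h$ is a centered random vector, then

$$
\mathbb E\|w+h\|\le\sqrt{\|w\|^2+\mathbb E\|h\|^2}\le\|w\|+\frac{\mathbb E\|h\|^2}{2\|w\|}. \tag{6}
$$

Third, (5) implies that for nonnegative numbers $s_1,\dots,s_{2n}$,

$$
\sum_{(i,j)\in\Omega}\frac{s_i+s_{j'}}{\sqrt p}\le\theta\sum_ks_k. \tag{7}
$$

All our results rest on the following inequality. It holds for arbitrary data and does not involve $\delta$ in its error term.

**Lemma 1.** *At a second-order critical point, every $R\in\mathbb R^{p\times r}$ satisfies*

$$
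F\le F_*+3\theta\|X_*-XR\|_F^2 .
$$

*Proof.* Set $\Delta=X_*-XR$, with rows $\Delta_k$, and set $B=\Delta R^\top+\frac12X(RR^\top-I)$. Expanding $Z_*=(\Delta+XR)(\Delta+XR)^\top$ gives

$$
XB^\top+BX^\top=Z_*-\Delta\Delta^\top-XX^\top. \tag{8}
$$

Choose a uniform shift $a\in\mathbb Z/p\mathbb Z$ and independent uniform signs $\sigma_1,\dots,\sigma_r$. Let $\Gamma\in\mathbb R^{r\times p}$ have $\ell$-th row $\sigma_\ell e_{\ell+a}^\top$, with indices taken modulo $p$. Then $\Gamma$ takes finitely many values, and

$$
\Gamma\Gamma^\top=I_r,\qquad\mathbb E\Gamma=0,\qquad\mathbb E(z^\top\Gamma x)^2=\frac{\|z\|^2\|x\|^2}{p}. \tag{9}
$$

Consider the curves

$$
X(t)=X+t^2B,\qquad\tilde X(t)=(1-t^2/2)\tilde X+t\Delta\Gamma .
$$

Put $N=\Delta\Gamma\tilde X^\top+\tilde X\Gamma^\top\Delta^\top$. By (8) and (9),

$$
\begin{aligned}
Z(t)&=(1-t^2)Z+t^2Z_*+tN+O(t^3),\\
\tilde Z(t)&=(1-t^2)\tilde Z+t^2\Delta\Delta^\top+tN+O(t^3).
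\end{aligned}
$$

Up to the centered term $tN$, we are therefore moving along a segment. Convexity, the triangle inequality and (7) show that the value of $\Psi$ on that segment is at most

$$
(1-t^2)F+t^2\Psi(Z_*,\Delta\Delta^\top)\le(1-t^2)F+t^2\big(F_*+2\theta\|\Delta\|_F^2\big). \tag{10}
$$

It remains to bound the expected cost of $tN$. The trace terms contribute zero. The vector $w_{ij}$ changes by $th_{ij}$, where

$$
h_{ij}=\Big(\Delta_i^\top\Gamma\tilde x_{j'}+\Delta_{j'}^\top\Gamma\tilde x_i,\ \frac{2}{\sqrt p}\big(\Delta_i^\top\Gamma\tilde x_i+\Delta_{j'}^\top\Gamma\tilde x_{j'}\big)\Big).
$$

Write $s_{ij}=\|\Delta_i\|^2+\|\Delta_{j'}\|^2$. By (9), the triangle inequality in $L_2$, and Cauchy–Schwarz,

$$
\mathbb E\|h_{ij}\|^2\le\Big(1+\frac4p\Big)\frac{(\tau_i+\tau_{j'})s_{ij}}{p}\le\frac{2(\tau_i+\tau_{j'})s_{ij}}{p}.
$$

If $\tau_i+\tau_{j'}=0$, then $h_{ij}=0$ and there is no cost. Otherwise, the second coordinate of $w_{ij}$ on the segment is at least $(1-t^2)(\tau_i+\tau_{j'})/\sqrt p$. The factor $\tau_i+\tau_{j'}$ then cancels in (6), and the expected cost is at most

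$$
\frac{t^2}{1-t^2}\cdot\frac{s_{ij}}{\sqrt p}.
$$

Summing with (7) and adding (10), we obtain

$$
\mathbb EF(X(t),\tilde X(t))-F\le t^2\big(F_*-F+3\theta\|\Delta\|_F^2\big)+O(|t|^3).
$$

The claim follows from (3). ∎

Lemma 1 measures the distance from $X_*$ to the span of the head alone. The next lemma prevents an important direction from remaining in the tail.

**Lemma 2.** *At a second-order critical point,*

$$
\|\tilde X\|_{\rm op}\le2\min_{\|a\|=1}\|Xa\|.
$$

*Proof.* Fix unit vectors $a,g\in\mathbb R^p$, and set $x=Xa$ and $y=\tilde Xg$. Let $\sigma$ be a uniform sign. Multiply $[X\ \tilde X]$ on the right by the plane rotation that replaces $(x,y)$ with

$$
(x\cos t-\sigma y\sin t,\ \ y\cos t+\sigma x\sin t).
$$

This leaves $Z$ unchanged, while

$$
\tau_k(t)=\tau_k+\sigma\sin(2t)\,x_ky_k+\sin^2(t)\,(x_k^2-y_k^2).
$$

The second coordinate of $w_{ij}$ stays nonnegative, and $\|w_{ij}\|$ is increasing in that coordinate. Hence

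$$
\|w_{ij}(t)\|\le\|w_{ij}+\sigma h_{ij}\|+t^2\frac{x_i^2+x_{j'}^2}{\sqrt p},\qquad h_{ij}=\Big(0,\ \sin(2t)\frac{x_iy_i+x_{j'}y_{j'}}{\sqrt p}\Big).
$$

Since $y_k^2\le\tau_k$, we have $\|h_{ij}\|^2\le4t^2(x_i^2+x_{j'}^2)(\tau_i+\tau_{j'})/p$. Also $\|w_{ij}\|\ge(\tau_i+\tau_{j'})/\sqrt p$. Thus (6) gives

$$
\mathbb E\|w_{ij}(t)\|\le\|w_{ij}\|+3t^2\frac{x_i^2+x_{j'}^2}{\sqrt p}.
$$

This also holds when $\tau_i+\tau_{j'}=0$, since then $h_{ij}=0$. By (7), the expected change in $F$ is at most

$$
3\theta t^2\|x\|^2+\theta\sin^2(t)\big(\|x\|^2-\|y\|^2\big).
$$

Criticality forces $\|y\|^2\le4\|x\|^2$. ∎

## 4 Analysis with an $\ell_1$ lower isometry

Our deterministic result has two assumptions. The first says that the good entries outweigh the bad ones.

**Assumption 1** (Lower isometry). For some $m>0$ and $b\ge0$, every $H\in\mathbb R^{n\times n}$ satisfies

$$
G(H):=\sum_{\Omega_{\rm good}}|H_{ij}|-\sum_{\Omega_{\rm bad}}|H_{ij}|\ \ge\ m\|H\|_1-b\|\mathcal P_\perp(H)\|_* .
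$$

The second concerns only the singular subspaces.

**Assumption 2** (Spread). For some $\nu>0$, every $H\in\mathbb R^{n\times n}$ satisfies

$$
\|U_*^\top HV_*\|_*\le\frac\nu n\|H\|_1+\frac14\|\mathcal P_\perp(H)\|_* .
$$

Incoherence implies Assumption 2 with $\nu=\mu r$. Indeed,

$$
\|U_*^\top HV_*\|_*=\max_{\|O\|_{\rm op}\le1}\langle U_*OV_*^\top,H\rangle, \tag{11}
$$

and (2) bounds every entry of $U_*OV_*^\top$ by $\mu r/n$.

**Theorem 4.** *Suppose that (5) and Assumptions 1 and 2 hold, and that*

$$
\frac b8\le\theta\le\frac{mn}{120\nu}. \tag{12}
$$

*Then every second-order critical point of (BM-R) satisfies*

$$
\frac m2\|L-L_*\|_1\le2\|\xi\|_1+\delta|\Omega| .
$$

*If $\delta=0$ and $\xi=0$, every such point is a global minimizer with $L=L_*$.*

For the proof, set $W=[X\ \tilde X]$ and $H=L-L_*$, and define

$$
\phi=\|U_*^\top HV_*\|_*,\qquad\eta=\tfrac12\|W\|_F^2-\operatorname{tr}(U_*^\top LV_*).
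$$

The following lemma bounds the squared error in the factors linearly in $\phi$ and $\eta$. This is the reason that $\kappa$ does not appear.

**Lemma 3.** *We have $\eta\ge\|\mathcal P_\perp(H)\|_*$. At a second-order critical point, there is an $R\in\mathbb R^{p\times r}$ with*

$$
\|X_*-XR\|_F^2\le4\phi+8\eta .
$$

*Proof.* Let $\hat U=[U\ \tilde U]$ and $\hat V=[V\ \tilde V]$, so that $L=\hat U\hat V^\top$. Put $A=U_*^\top\hat U$ and $B=V_*^\top\hat V$. Then $AB^\top=\Sigma+U_*^\top HV_*$, and

$$
2\eta=\|A-B\|_F^2+\|(I-P_U)\hat U\|_F^2+\|(I-P_V)\hat V\|_F^2 .
$$

Since $\mathcal P_\perp(H)=(I-P_U)\hat U\hat V^\top(I-P_V)$, the last two terms sum to at least $2\|\mathcal P_\perp(H)\|_*$. This proves the first claim.

Let $Q=[U_*^\top\ V_*^\top]^\top$, so that $Q^\top Q=2I_r$. With $C=(A+B)/2$, we have the orthogonal decomposition

$$
W=QC+E,\qquad Q^\top E=0,\qquad\|E\|_F^2=2\eta-\tfrac12\|A-B\|_F^2 .
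$$

Moreover, $CC^\top=\frac12(AB^\top+BA^\top)+\frac14(A-B)(A-B)^\top$. Therefore

$$
\|CC^\top-\Sigma\|_*\le\phi+\tfrac14\|A-B\|_F^2 .
$$

By the polar decomposition, there is an $O\in\mathbb R^{2p\times r}$ with orthonormal columns and $CO=(CC^\top)^{1/2}$. The Powers–Størmer inequality [25] states that $\|S_1^{1/2}-S_2^{1/2}\|_F^2\le\|S_1-S_2\|_*$ for $S_1,S_2\succeq0$. It gives

$$
\|X_*-WO\|_F^2=2\|\Sigma^{1/2}-(CC^\top)^{1/2}\|_F^2+\|EO\|_F^2\le2\phi+2\eta. \tag{13}
$$

Write $WO=XR+\tilde X\tilde R$, where $R$ and $\tilde R$ are the two blocks of $O$. The first $p$ columns of $C$ form a matrix whose kernel has dimension at least $p-r$. On this kernel, $X$ agrees with the first $p$ columns of $E$. Thus

$$
(p-r)\min_{\|a\|=1}\|Xa\|^2\le\|E\|_F^2\le2\eta .
$$

Lemma 2 and $p\ge5r$ now imply

$$
\|\tilde X\tilde R\|_F^2\le r\|\tilde X\|_{\rm op}^2\le\frac{8r\eta}{p-r}\le2\eta .
$$

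Together with (13), this yields $\|X_*-XR\|_F^2\le2(2\phi+2\eta)+4\eta$. ∎

*Proof of Theorem 4.* Lemmas 1 and 3 give

$$
F-F_*\le12\theta\phi+24\theta\eta. \tag{14}
$$

For a lower bound, note that

$$
F\ge\sum_\Omega|L_{ij}-Y_{ij}|+24\theta\|W\|_F^2,\qquad F_*\le\sum_\Omega|(L_*)_{ij}-Y_{ij}|+\delta|\Omega|+48\theta\operatorname{tr}\Sigma .
$$

The difference $|L_{ij}-Y_{ij}|-|(L_*)_{ij}-Y_{ij}|$ is at least $|H_{ij}|-2|\xi_{ij}|$ on good entries and at least $-|H_{ij}|$ on bad entries. Also $\frac12\|W\|_F^2\ge\operatorname{tr}\Sigma+\eta-\phi$. With $\mathcal N=2\|\xi\|_1+\delta|\Omega|$, we get

$$
F-F_*\ge G(H)+48\theta(\eta-\phi)-\mathcal N. \tag{15}
$$

Combining (14) and (15) gives

$$
G(H)+24\theta\eta\le60\theta\phi+\mathcal N .
$$

We insert both assumptions and use $\|\mathcal P_\perp(H)\|_*\le\eta$ to obtain

$$
\Big(m-\frac{60\theta\nu}{n}\Big)\|H\|_1+(9\theta-b)\eta\le\mathcal N .
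$$

By (12), $\frac m2\|H\|_1+\theta\eta\le\mathcal N$, which proves the error bound.

If $\mathcal N=0$, then $H=0$ and $\eta=\phi=0$. Hence (14) and (15) show that every second-order critical point has value $F_*$. A global minimizer exists and is one of these points, so all of them are global minimizers. ∎

## 5 Applications to the corruption models

We need three supporting lemmas. The first is a standard estimate for sparse matrices, of the kind used in [3, 4].

**Lemma 4.** *Assume (2). If every row and column of $S$ has $\ell_1$ norm at most $\zeta$, then, for all $H$,*

$$
|\langle S,H\rangle|\le\frac{3\mu r\zeta}{n}\|H\|_1+\zeta\|\mathcal P_\perp(H)\|_* .
$$

**Lemma 5.** *There are universal constants $C_1,C_2$ with the following property. Assume (2) and the random model with $q\ge C_1\mu r\log n/(\beta^2n)$. With probability at least $1-2n^{-2}$, we have $qn/2\le D\le2qn$, and Assumption 1 holds with*

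$$
m=\beta q/2,\qquad b=C_2\sqrt{qn}.
$$

**Lemma 6.** *For the subspaces in Theorem 2, with probability at least $1-O(n^{-2})$, condition (2) holds with $\mu r\lesssim\bar r$ and Assumption 2 holds with $\nu\lesssim\sqrt{\bar r\log n}$.*

We prove these in Section 5.3.

### 5.1 Random corruptions

*Proof of Theorems 1 and 2.* For Theorem 1, take $\nu=\mu r$. For Theorem 2, condition on the event of Lemma 6 and take $\nu$ to be a constant multiple of $\sqrt{\bar r\log n}$. In both cases, large enough $c_1$ and $c_2$ ensure that Lemma 5 applies, that $p\ge5r$, and that

$$
qn\ge K\nu^2/\beta^2,\qquad p\ge K\nu^2/\beta^2
$$

for any prescribed universal constant $K$.

Work on the event of Lemma 5. The choice $\theta=D/\sqrt p+c_3\sqrt D$ satisfies (5). Fix $c_3$ large enough that $8c_3\sqrt{qn/2}\ge C_2\sqrt{qn}$. Then $\theta\ge b/8$. For large enough $K$, we also have

$$
\theta\le\frac{2qn}{\sqrt p}+c_3\sqrt{2qn}\le\frac{2+\sqrt2c_3}{\sqrt K}\cdot\frac{\beta qn}{\nu}\le\frac{mn}{120\nu}.
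$$

Theorem 4 applies. Since $|\Omega|\le nD\le2qn^2$, it gives (4).

The events we used depend only on the singular subspaces and on $\Omega_{\rm good},\Omega_{\rm bad}$. The conclusion is therefore simultaneous over the corrupted values, $\xi$, $\delta$ and $p$. ∎

### 5.2 Adversarial corruptions

*Proof of Theorem 3.* Given $H$, let $S_{ij}=\operatorname{sign}(H_{ij})$ on $\Omega_{\rm bad}$ and $S_{ij}=0$ elsewhere. Lemma 4 with $\zeta=\alpha n$ gives

$$
G(H)=\|H\|_1-2\langle S,H\rangle\ge(1-6\alpha\mu r)\|H\|_1-2\alpha n\|\mathcal P_\perp(H)\|_* .
$$

Thus Assumption 1 holds with $m=1/2$ and $b=n/(30\mu r)$. With $\nu=\mu r$ and $D=n$, the stated values of $\theta$ and $p$ satisfy (5) and (12). Theorem 4 gives the result. ∎

### 5.3 Proofs of auxiliary lemmas

*Proof of Lemma 4.* The Schur test gives $\|S\|_{\rm op}\le\zeta$. By (2), all entries of $P_U$ and $P_V$ are at most $\mu r/n$ in absolute value. Hence all entries of $P_US$ and $SP_V$ are at most $\mu r\zeta/n$ in absolute value. The same bound holds for $P_USP_V$, because

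$$
|e_i^\top P_USP_Ve_j|\le\|P_Ue_i\|\,\|S\|_{\rm op}\,\|P_Ve_j\| .
$$

Thus $\|\mathcal P_T(S)\|_\infty\le3\mu r\zeta/n$. The claim follows from

$$
\langle S,H\rangle=\langle\mathcal P_T(S),H\rangle+\langle S,\mathcal P_\perp(H)\rangle. \tag{16}
$$

∎

*Proof of Lemma 5.* We have $qn\ge C_1\log n$. Chernoff's inequality and a union bound give the bounds on $D$, with failure probability at most $n^{-2}$.

Let $\omega_{ij}$ equal $1$, $-1$ or $0$ according as entry $(i,j)$ is good, bad or unobserved. These variables are independent with mean $\beta q=2m$. Define

$$
\mathcal K=\{H:\ m\|H\|_1+b\|\mathcal P_\perp(H)\|_*\le1\},\qquad
T=\sup_{H\in\mathcal K}\Big|\sum_{i,j}(\omega_{ij}-\beta q)|H_{ij}|\Big| .
$$

By homogeneity, $T\le1$ implies Assumption 1.

Let $k=\lfloor2\log n\rfloor$, so that $k\ge\log n$. Let $\varepsilon_{ij}$ be independent uniform signs, and set $M_{ij}=\varepsilon_{ij}|\omega_{ij}|$. We use two standard inequalities from [26, Lemma 6.3 and Theorem 4.12].

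- Symmetrization replaces $\omega_{ij}-\beta q$ by $\varepsilon_{ij}\omega_{ij}$, at the cost of a factor $2$ in the $L_k$ norm of the supremum. The latter variables have the same law as the $M_{ij}$.
- Contraction says that, for a bounded set of vectors $z$, the $L_k$ norm of $\sup_z|\sum_i\varepsilon_i|z_i||$ is at most twice that of $\sup_z|\sum_i\varepsilon_iz_i|$.

Applying the second inequality conditionally on $\omega$, and then using (16), we get

$$
\|T\|_{L_k}\le4\Big\|\sup_{H\in\mathcal K}|\langle M,H\rangle|\Big\|_{L_k}
\le\frac4m\big\|\,\|\mathcal P_T(M)\|_\infty\big\|_{L_k}+\frac4b\big\|\,\|M\|_{\rm op}\big\|_{L_k}. \tag{17}
$$

Entry $(i,j)$ of $\mathcal P_T(M)$ equals $\langle M,\mathcal P_T(e_ie_j^\top)\rangle$. By (2), $\|\mathcal P_T(e_ie_j^\top)\|_F^2\le2\mu r/n$. Since $\mathcal P_T$ is an orthogonal projection, Cauchy–Schwarz also gives $\|\mathcal P_T(e_ie_j^\top)\|_\infty\le2\mu r/n$. We apply Bernstein's inequality to each entry. Taking the maximum over entries costs a factor $n^{2/k}\le e^2$, so

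$$
\big\|\,\|\mathcal P_T(M)\|_\infty\big\|_{L_k}\lesssim\sqrt{\frac{q\mu r\log n}{n}}+\frac{\mu r\log n}{n}.
$$

Seginer's theorem [27, Theorem 1.1] applies to an $n\times n$ matrix with i.i.d. centered entries and to $k\le2\log n$. It bounds the $L_k$ norm of the operator norm by a universal constant times that of the largest Euclidean row or column norm. For $M$, that largest norm is $\sqrt D$, and $D$ is a maximum of $2n$ binomial variables. Hence

$$
\big\|\,\|M\|_{\rm op}\big\|_{L_k}\lesssim\sqrt{qn+\log n}\lesssim\sqrt{qn}.
$$

For large enough $C_1$ and $C_2$, (17) gives $\|T\|_{L_k}\le e^{-2}$. Markov's inequality yields $\mathbb P(T>1)\le e^{-2k}\le n^{-2}$. ∎

*Proof of Lemma 6.* We may assume that $n$ exceeds a universal constant. Conditions (2) and Assumption 2 do not depend on the choice of orthonormal bases for the two subspaces. We can therefore take $V_*=\mathsf G(\mathsf G^\top\mathsf G)^{-1/2}$, with $\mathsf G$ an $n\times r$ standard Gaussian matrix, and similarly for $U_*$.

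An $s\times r$ standard Gaussian matrix has operator norm at most $\sqrt s+\sqrt r+t$, except with probability $e^{-t^2/2}$. Likewise, the smallest singular value of $\mathsf G$ is at least $\sqrt n-\sqrt r-t$, except with the same probability [28, Theorem II.13].

Apply the first bound to all sets of $s$ rows with $t^2=2(s+3)\log n$, and apply the second with $t=\sqrt n/4$. With probability at least $1-O(n^{-2})$, all nonempty $J\subseteq\{1,\dots,n\}$ satisfy

$$
\|(U_*)_J\|_{\rm op}^2,\ \|(V_*)_J\|_{\rm op}^2\le C_0\frac{r+|J|\log n}{n}, \tag{18}
$$

where the subscript selects rows and $C_0$ is universal. Taking $|J|=1$ gives (2) with $\mu r=2C_0\bar r$.

Fix $O$ with $\|O\|_{\rm op}\le1$. Let $S$ consist of the entries of $U_*OV_*^\top$ whose absolute values exceed

$$
\lambda=\frac{2C_0\sqrt{\bar r\log n}}{n},
$$

with all other entries set to zero. Each row of $U_*OV_*^\top$ has the form $(V_*z)^\top$ with $\|z\|^2\le2C_0\bar r/n$. Suppose the corresponding row of $S$ has $s\ge1$ nonzero entries and Euclidean norm $y$. By (18),

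$$
s\lambda^2\le y^2\le\frac{2C_0^2\bar r(r+s\log n)}{n^2}.
$$

It follows that $s\log n\le r$, and then that $y\le2C_0\bar r/n$. The $\ell_1$ norm of the row is therefore at most

$$
\sqrt s\,y\le\zeta:=\frac{2C_0\bar r^{3/2}}{n}.
$$

The same argument applies to the columns. By Lemma 4,

$$
\langle U_*OV_*^\top,H\rangle\le\Big(\lambda+\frac{3\mu r\zeta}{n}\Big)\|H\|_1+\zeta\|\mathcal P_\perp(H)\|_* .
$$

Since $\bar r\le\sqrt n$, we have $\zeta\le1/4$ for large $n$, and $3\mu r\zeta=12C_0^2\bar r^{5/2}/n\lesssim\sqrt{\bar r}$. Maximizing over $O$ and using (11) proves Assumption 2 with $\nu\lesssim\sqrt{\bar r\log n}$. ∎
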